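\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,matrix]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\newcommand{\EE}{\mathsf E}
\newcommand{\reg}{E^0_{\textnormal{reg}}}
\newcommand{\sing}{E^0_{\textnormal{sing}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\df}{def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
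\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Index and exponential maps for arbitrary ideals]{Index and exponential maps for arbitrary ideals of graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a countable graph and let $J_1\subseteq J_2\subseteq J_3$ be closed ideals of $C^*(E)$, none of them assumed to be gauge invariant. We determine the six-term exact sequence in $K$-theory of
\[
0\longrightarrow J_2/J_1\longrightarrow J_3/J_1\longrightarrow J_3/J_2\longrightarrow 0,
\]
with explicit generators, all six maps, and the positive cones. This removes the hypothesis of gauge invariance from a theorem of Carlsen, Eilers and Tomforde.

The exponential map, which is zero for gauge-invariant ideals, turns out to record the jumps of integer-valued functions on closed subsets of circles. We say exactly when it vanishes. We also show that a cyclic six-term exact sequence of countable abelian groups comes from an ideal in a graph algebra if and only if its three $K_1$-terms are free.
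\end{abstract}

\maketitle

\section{Introduction}

The exact sequence
\begin{equation}\label{six}
\begin{split}
\xymatrix{
K_0(J_2/J_1)\ar[r]&K_0(J_3/J_1)\ar[r]&K_0(J_3/J_2)\ar[d]^-{\partial_0}\\
K_1(J_3/J_2)\ar[u]^-{\partial_1}&K_1(J_3/J_1)\ar[l]&K_1(J_2/J_1)\ar[l]}
\end{split}
\end{equation}
attached to ideals $J_1\subseteq J_2\subseteq J_3$ of a graph algebra $C^*(E)$ is the basic constituent of its ideal-related $K$-theory. For gauge-invariant ideals it is well understood.
\begin{itemize}
\item Carlsen, Eilers and Tomforde \cite[Theorem~4.1]{CET} expressed it through the adjacency matrix when $J_1=0$ and $J_3=C^*(E)$, and proved that $\partial_0=0$.
\item Their formula, read as an instance of the snake lemma, has been used to determine the range of the invariant \cite{EKTW} and to compute filtered $K$-theory \cite{ABK}. It has a counterpart for Leavitt path algebras \cite{AHL}.
\item Ordered $K$-theory filtered by the gauge-invariant ideals classifies unital graph algebras up to stable isomorphism \cite{ERRS}.
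\end{itemize}

As soon as Condition~(K) fails, as it does for the Toeplitz algebra, there are uncountably many ideals which are not gauge invariant. They were described by an Huef and Raeburn \cite{aHR} and by Hong and Szyma\'nski \cite{HS}; see also \cite{Kat}. They appear in the homotopy equivalences of Bentmann and Meyer \cite{BM} and in Chan's computation of the Cuntz semigroup for finite graphs \cite{Chan}. We know of no earlier computation of \eqref{six} for them. Such an ideal is never a graph algebra, its $K_1$-group can have infinite rank when $E$ is finite, and $\partial_0$ need not vanish.

Here we compute \eqref{six}, with its positive cones, for every countable graph and every triple of ideals (Theorem~\ref{main}). For a single ideal the answer can again be written with blocks of the adjacency matrix (Corollary~\ref{matrix}), and it contains \cite[Theorem~4.1]{CET} as a special case. We deduce a criterion for the vanishing of $\partial_0$, and we determine which sequences occur.

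The computation takes place on a space $\Omega$ made of the edges and singular vertices of $E$, in which one edge of each cycle violating Condition~(K) is replaced by a circle. Ideals give open subsets of $\Omega$, and the $K$-groups of a subquotient are the kernel and cokernel of a map read off from a difference of two such sets. Breaking vertices need no separate treatment in this picture.

Our generators of $K_1$ are assembled from partial isometries whose defects cancel. That device is taken from \cite{Ror} and \cite{CET}, and we organize it in the spirit of Putnam's relative $K$-theory \cite{Put}. To the partial isometries given by edges we add one isometry for each arc of a circle. The only $K$-theory computation for graphs that we import is that of the groups of a relative graph algebra. For the positive cones we deform an arbitrary quotient to a relative graph algebra and apply \cite{AMP}.

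Section~2 collects what we need about ideals. In Section~3 we define the groups and their generators. Section~4 contains the main theorem with its consequences and some examples, and Section~5 contains its proof.

\section{Preliminaries}

Throughout, $E=(E^0,E^1,r,s)$ is a countable graph with adjacency matrix $A_E$. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. For $R\subseteq\reg$, the relative graph algebra $C^*(E,R)$ is universal for mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal range projections $q_e=s_es_e^*$, subject to
\[
s_e^*s_e=p_{r(e)},\qquad q_e\le p_{s(e)},\qquad p_v=\sum_{s(e)=v}q_e\quad(v\in R).
\]
We write $\fA=C^*(E)=C^*(E,\reg)$ and denote the gauge action by $\gamma$. Ideals are closed and two-sided. The algebra $B^\sim$ is $B$ with a new unit adjoined, $\EE_{i,j}$ are matrix units, and $\Z^X$ is the free abelian group with basis $\{\ee_x:x\in X\}$.

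Signs are fixed as follows. If a unitary $U$ lifts to a partial isometry $\widehat U$, then $\partial_1[U]_1=[1-\widehat U\widehat U^*]_0-[1-\widehat U^*\widehat U]_0$, as in \cite{CET}. If a projection $p$ lifts to a self-adjoint element $h$, then $\partial_0[p]_0=[\exp(2\pi ih)]_1$.

For a saturated hereditary set $H\subseteq E^0$, let $B_H$ be the set of infinite emitters sending a finite nonzero number of edges to $E^0\setminus H$. For $v\in B_H$ put $p_v^H=p_v-\sum_{s(e)=v,\,r(e)\notin H}q_e$. By \cite[Theorem~3.6]{BHRS}, the gauge-invariant ideals correspond bijectively to pairs $(H,S)$ with $S\subseteq B_H$. The ideal $J_{(H,S)}$ is generated by the $p_v$ with $v\in H$ and the $p_v^H$ with $v\in S$.

To an arbitrary ideal $J$ we attach
\begin{equation}\label{HSR}
H=\{v:p_v\in J\},\quad S=\{v\in B_H:p_v^H\in J\},\quad R=(\reg\setminus H)\cup S,
\end{equation}
and the graph $F$ with $F^0=E^0\setminus H$ and $F^1=r^{-1}(F^0)$. Then $J^\gamma:=J_{(H,S)}$ is the largest gauge-invariant ideal contained in $J$, and $\fA/J^\gamma=C^*(F,R)$ canonically \cite{BHRS,MT}.

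We use three further known results. In the first two, $F$ is any graph and $R$ is any set of regular vertices of $F$.

\begin{fact}[{\cite[Proposition~3.8]{CET}}]\label{cet}
Define $M:\Z^R\to\Z^{F^0}$ by $M\ee_v=\sum_{s(e)=v}\ee_{r(e)}-\ee_v$. Then $\ee_v\mapsto[p_v]_0$ induces an isomorphism $\coker M\to K_0(C^*(F,R))$, and $x\mapsto[V_x+1-V_xV_x^*]_1$ is an isomorphism $\ker M\to K_1(C^*(F,R))$. Here
\[
V_x=\sum_{e}\sum_{1\le i\le x_{s(e)}}s_e\EE_{[s(e),i],\langle e,i\rangle}
+\sum_{e}\sum_{1\le i\le -x_{s(e)}}s_e^*\EE_{[e,i],\langle s(e),i\rangle},
\]
where $[\cdot]$ and $\langle\cdot\rangle$ are bijective numberings of the row and column labels, chosen so that $V_x^*V_x$ and $V_xV_x^*$ are the same diagonal matrix of vertex projections.
\end{fact}

\begin{fact}\label{amp}
Every projection in a matrix algebra over $C^*(F,R)$ is equivalent to a direct sum of projections $p_v-\sum_{e\in X}q_e$, with $X\subseteq s^{-1}(v)$ finite and possibly empty.
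\end{fact}

For graph algebras of finite graphs this is contained in \cite[Theorem~7.1]{AMP}. It passes to relative graph algebras of finite graphs by \cite[Theorem~3.7]{MT}. The general case follows because $C^*(F,R)$ is an inductive limit of relative graph algebras of finite subgraphs.

Call a cycle $c=e_1\cdots e_n$ \emph{solitary} if the vertices $s(e_i)$ are distinct and every path which begins and ends in $c^0=\{s(e_1),\dots,s(e_n)\}$ uses only edges of $c$. Let $\cC$ contain one representative of each solitary cycle up to cyclic permutation. The members of $\cC$ have disjoint vertex sets, and Condition~(K) says that $\cC=\emptyset$. For $c\in\cC$ put $e_c=e_1$, $v_c=s(e_1)$ and
\[
P_c=\sum_{v\in c^0}p_v,\qquad \sigma_c=\sum_{i=1}^ns_{e_i},\qquad u_c=s_{e_1}\cdots s_{e_n},\qquad g_c=\sum_{i=1}^n\bigl(p_{s(e_i)}-q_{e_i}\bigr).
\]
Thus $\sigma_c^*\sigma_c=P_c$ and $\sigma_c\sigma_c^*=P_c-g_c$. Let $N_c$ be the ideal of $\fA$ generated by $g_c$, and let $\cT_c=C^*(s_{e_1},\dots,s_{e_n})$.

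\begin{fact}[{\cite[Theorem~2.10]{HS}}]\label{hs}
If $\pi$ is an irreducible representation of $\fA$ whose kernel is not gauge invariant, then $\pi(g_c)=0$ and $\pi(P_c)\ne0$ for some $c\in\cC$.
\end{fact}

The next two lemmas put the known ideal theory of \cite{aHR,HS} in the form we need.

\begin{lemma}\label{symbol}
For $c=e_1\cdots e_n\in\cC$ there is a $*$-homomorphism $\rho_c:P_c\fA P_c\to M_n(C(\T))$ with kernel $P_cN_cP_c$ such that $\rho_c(s_{e_i})=\EE_{i,i+1}$ for $i<n$ and $\rho_c(s_{e_n})=z\EE_{n,1}$. It maps $\cT_c$ onto $M_n(C(\T))$, and $K_1(\cT_c\cap N_c)=0$.
\end{lemma}

\begin{proof}
If $e$ is an exit of $c$, then $s_e=g_cs_e\in N_c$. So $P_c(\fA/N_c)P_c$ is generated by the images of the $s_{e_i}$. These give a Cuntz--Krieger family for the graph consisting of $c$ alone, whose algebra is $M_n(C(\T))$. Its vertex projections are nonzero, because $N_c\subseteq J_{(H_c,B_{H_c})}$, where $H_c$ is the set of vertices from which $c^0$ cannot be reached. As $N_c$ is gauge invariant, the gauge-invariant uniqueness theorem yields $\rho_c$.

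The ideal $\mathcal K$ of $\cT_c$ generated by $g_c$ is spanned by the matrix units $s_\mu(p_{s(e_i)}-q_{e_i})s_\nu^*$, where $\mu,\nu$ are paths in $c$ ending at $s(e_i)$. Hence $K_1(\mathcal K)=0$. The algebra $\cT_c/\mathcal K$ is also generated by a Cuntz--Krieger family for $c$, so $\rho_c$ is injective on it. Therefore $\mathcal K=\cT_c\cap N_c$.
\end{proof}

For an ideal $J$, define the open set $U_c(J)\subseteq\T$ by
\[
\rho_c(P_cJP_c)=M_n\bigl(C_0(U_c(J))\bigr),
\]
and put $\cC(J)=\{c\in\cC:\emptyset\ne U_c(J)\ne\T\}$. If $J$ is gauge invariant, then each $U_c(J)$ is rotation invariant, so $\cC(J)=\emptyset$.

\begin{lemma}\label{ideals}
Let $J$ be an ideal of $\fA$.
\begin{enumerate}
\item If $U_c(J)\neq\emptyset$, then $g_c\in J$, and hence $P_cJP_c=\rho_c^{-1}(M_n(C_0(U_c(J))))$. In particular, $U_c(J)=\T$ if and only if $c^0\subseteq H$.
\item The maps $\rho_c$ identify $\bigoplus_{c\in\cC(J)}P_c(J/J^\gamma)P_c$, which is a full hereditary subalgebra of $J/J^\gamma$, with $\bigoplus_{c\in\cC(J)}M_{|c|}(C_0(U_c(J)))$.
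\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $p=p_{v_c}$ and $u=u_c$. Let $x=s_\mu s_\nu^*$ with $s(\mu)=s(\nu)=v_c$ and $r(\mu)=r(\nu)$. If $r(\mu)\notin c^0$, then $u^{*k}xu^k=0$ for large $k$. Otherwise $\mu=c^j\alpha$ and $\nu=c^l\alpha$ for an initial segment $\alpha$ of $c$, and $u^{*k}xu^k=u^{*l}u^j$ for large $k$. So $\Phi(x)=\lim_ku^{*k}xu^k$ exists for all $x\in p\fA p$ and lies in $C^*(u)$. Since $\rho_c(u)=z\EE_{1,1}$, we have $\rho_c(\Phi(x))=\rho_c(x)$.

Taking $x\in pJp$ with $\rho_c(x)\ne0$ gives $J\cap C^*(u)\ne0$. Either $uu^*=p$ or, by Coburn's theorem, $C^*(u)$ is the Toeplitz algebra. In both cases $p-uu^*\in J$. For $\alpha=e_1\cdots e_{i-1}$ we have $p_{s(e_i)}-q_{e_i}\le s_\alpha^*(p-uu^*)s_\alpha$, so $g_c\in J$.

(2) For $c\in\cC(J)$ we have $N_c\subseteq J^\gamma$ by (1), and $U_c(J^\gamma)=\emptyset$. So $P_cJ^\gamma P_c=\ker\rho_c$. If $c\ne c'$, then of two paths with a common range which start on $c$ and $c'$ respectively, at least one takes an exit from its cycle. Thus $P_c\fA P_{c'}\subseteq N_c+N_{c'}$. It follows that the direct sum is hereditary and has the stated form.

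For fullness, let $\pi$ be an irreducible representation of $\fA$ which vanishes on $J^\gamma$ and on $P_cJP_c$ for all $c\in\cC(J)$. We must show that $\pi(J)=0$.

Suppose $\ker\pi$ is gauge invariant. Since $\T$ is compact, the primitive ideals whose entire gauge orbit lies in the open set $\operatorname{Prim}J$ form an open invariant set. The corresponding ideal is contained in $J^\gamma$. If $\pi(J)\ne0$, then $\ker\pi$ belongs to this set, contradicting $\pi(J^\gamma)=0$.

Otherwise take $c$ from Fact~\ref{hs}. Then $U_c(J)\ne\T$, since $P_c\notin J^\gamma$. Either $c\in\cC(J)$ or $P_cJP_c\subseteq N_c$, and in both cases $\pi(P_cJP_c)=0$. As $\pi$ is irreducible and $\pi(P_c)\ne0$, this forces $\pi(J)=0$.
\end{proof}

Thus $J$ is determined by $(H,S)$ and the sets $U_c(J)$. Conversely, given $(H,S)$, one may prescribe any proper open set $U_c$ for each $c$ with $g_c\in J_{(H,S)}$ and $P_c\notin J_{(H,S)}$, by adjoining $\rho_c^{-1}(M_n(C_0(U_c)))$ to $J_{(H,S)}$. Note also that $J/J^\gamma$ has no nonzero projections, so $J$ is not a graph algebra unless $J=J^\gamma$.

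\section{$K$-theory classes for subquotients}

For $v\in\reg$ let $Z_0(v)=s^{-1}(v)$. For $v\in\sing$ let $Z_0(v)=s^{-1}(v)\cup\{v\}$ be the one-point compactification of the discrete set $s^{-1}(v)$. The disjoint union of the $Z_0(v)$ is the spectrum of the commutative AF algebra
\[
D=C^*(p_v,q_e:v\in E^0,\ e\in E^1)\subseteq\fA .
\]
Let $\Omega$ be obtained from this spectrum by replacing the isolated point $e_c$ with a copy $\T_c$ of the circle, for each $c\in\cC$. The remaining edges are called \emph{ordinary}. We regard $D$ as the algebra of functions in $C_0(\Omega)$ which are constant on every circle. For instance, $g_c$ is the characteristic function of the set consisting of the exits of $c$ and the infinite emitters on $c$.

For an ideal $J$, with $H$ and $S$ as in \eqref{HSR} and $U_c(J)$ placed in $\T_c$, put
\[
\Omega(J)=\{e\text{ ordinary}:r(e)\in H\}\ \cup\ \bigl((H\cup S)\cap\sing\bigr)\ \cup\ \bigcup_{c\in\cC}U_c(J).
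\]
We have $q_e\in J$ exactly when $r(e)\in H$. A singular vertex $v$ lies in $H\cup S$ exactly when $p_v-\sum_{e\in X}q_e\in J$ for some finite $X\subseteq s^{-1}(v)$. Together with Lemma~\ref{ideals}(1), this shows that $\Omega(J)$ is open, that it increases with $J$, and that $D\cap J$ consists of the functions in $D$ which vanish off $\Omega(J)$.

A \emph{cell} of $J$ is a connected component of $\Omega(J)$ other than a vertex. It is an ordinary edge, a whole circle, or an open \emph{arc} $a\subsetneq\T_c$. An arc runs counterclockwise from an endpoint $a^-$ to an endpoint $a^+$, and these may coincide.

\begin{definition}\label{complex}
Let $J_1\subseteq J_2$ be ideals, and put $Y=\Omega(J_2)\setminus\Omega(J_1)$. A \emph{cell of $(J_1,J_2)$} is a cell of $J_2$ which is disjoint from $\Omega(J_1)$. Let $G_1(J_1,J_2)$ be the free abelian group on these cells, and let $G_0(J_1,J_2)$ be the group of compactly supported continuous functions $Y\to\Z$. Define $d:G_1(J_1,J_2)\to G_0(J_1,J_2)$ by
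\[
d(e)=(p_{r(e)}-q_e)|_Y\ \text{ for an edge }e,\qquad d(a)=g_c|_Y\ \text{ for a cell }a\subseteq\T_c .
\]
\end{definition}

The functions being restricted lie in $D\cap J_2$, by Lemma~\ref{ideals}(1) in the second case, so $d$ is well defined.

If $J_1'\subseteq J_2'$ is a second pair with $J_i\subseteq J_i'$, there are \emph{induced maps} $G_*(J_1,J_2)\to G_*(J_1',J_2')$. A function is extended by zero and then restricted. A cell is sent to the cell of $J_2'$ containing it if the latter misses $\Omega(J_1')$, and to $0$ otherwise. These maps commute with $d$, because $g_c\in J_1'$ whenever $\T_c$ meets $\Omega(J_1')$.

Given $J_1\subseteq J_2\subseteq J_3$, we write $G_*^{ij}=G_*(J_i,J_j)$ and $d^{ij}$ for the corresponding map $d$. The \emph{jump map} $\delta:G_0^{23}\to G_1^{12}$ is
\begin{equation}\label{jump}
\delta f=\sum_a\bigl(f(a^+)-f(a^-)\bigr)\,a,
\end{equation}
where $a$ runs through the arcs among the cells of $(J_1,J_2)$, and $f$ is extended by zero to $\Omega\setminus\Omega(J_2)$. The sum is finite, since $f$ is nonzero on only finitely many circles and is uniformly continuous on each.

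\begin{lemma}\label{exact}
The sequence
\begin{equation}\label{Gseq}
0\to G_0^{12}\to G_0^{13}\to G_0^{23}\xrightarrow{\ \delta\ }G_1^{12}\to G_1^{13}\to G_1^{23}\to0
\end{equation}
is exact. It gives rise to an exact sequence
\begin{equation}\label{algsix}
\begin{split}
\xymatrix{
\coker d^{12}\ar[r]&\coker d^{13}\ar[r]&\coker d^{23}\ar[d]^-{\delta}\\
\ker d^{23}\ar[u]^-{\Delta}&\ker d^{13}\ar[l]&\ker d^{12},\ar[l]}
\end{split}
\end{equation}
where $\Delta x$ is the class of $d^{13}\hat x\in G_0^{12}$ for any lift $\hat x\in G_1^{13}$ of $x$.
\end{lemma}

\begin{proof}
The space $\Omega$ is the topological disjoint union of the circles and a totally disconnected space, and \eqref{Gseq} splits accordingly as a direct sum. On the totally disconnected part, $\delta=0$ and both halves are short exact.

Consider one circle and write $U_i=U_c(J_i)$. Since $U_j\setminus U_i$ has dimension at most one, rank identifies $K_0(C_0(U_j\setminus U_i))$ with the compactly supported continuous integer-valued functions. Winding numbers identify $K_1(C_0(U_j))$ with the free abelian group on the components of $U_j$. The map $K_0(C_0(U_i))\to K_0(C_0(U_j))$ is injective, so $K_1(C_0(U_j\setminus U_i))$ is the cokernel of $K_1(C_0(U_i))\to K_1(C_0(U_j))$. This cokernel is free on the components of $U_j$ which miss $U_i$. Finally, if $\theta\in C(\T,\mathbb R)$ agrees with $f$ off $U_2$, then $\exp(2\pi i\theta)$ winds $f(a^+)-f(a^-)$ times along $a$. So this summand of \eqref{Gseq} is the $K$-theory sequence of
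\[
0\to C_0(U_2\setminus U_1)\to C_0(U_3\setminus U_1)\to C_0(U_3\setminus U_2)\to0,
\]
and it is exact.

We have $d^{12}\delta=0$ because $G_0^{12}\to G_0^{13}$ is injective, and $\delta d^{23}=0$ because $G_1^{13}\to G_1^{23}$ is surjective. Hence $d$ maps the short exact sequence $G_1^{12}/\im\delta\to G_1^{13}\to G_1^{23}$ to the short exact sequence $G_0^{12}\to G_0^{13}\to\ker\delta$. The snake lemma gives an exact sequence
\begin{multline*}
0\to\ker d^{12}/\im\delta\to\ker d^{13}\to\ker d^{23}\\
\xrightarrow{\ \Delta\ }\coker d^{12}\to\coker d^{13}\to\ker\delta/\im d^{23}\to0,
\end{multline*}
and this is the exactness of \eqref{algsix}.
\end{proof}

We next compare $d$ with the adjacency matrix. Fix an ideal $J$, use the notation \eqref{HSR}, and let $\cA$ be the set of arcs among the cells of $J$. Let
\[
M_1:\Z^{H\cap\reg}\to\Z^{H\cup S},\qquad M_2:\Z^{\reg}\to\Z^{E^0},\qquad M_3:\Z^{R}\to\Z^{E^0\setminus H}
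\]
be the indicated blocks of $A_E^t-I$. Define $N:\Z^R\to\Z^{H\cup S}$ and $\Lambda:\Z^{\cA}\to\Z^R$ by
\[
N\ee_v=\begin{cases}\sum_{s(e)=v,\ r(e)\in H}\ee_{r(e)}&v\in\reg\setminus H,\\ \ee_v&v\in S,\end{cases}
\qquad
\Lambda\ee_a=\sum_{v\in c^0}\ee_v\quad(a\subseteq\T_c).
\]
For $c\in\cC(J)$, Lemma~\ref{ideals}(1) shows that $c^0\subseteq R$ and that $c$ has no exit in $F$. So $\Lambda$ is well defined and $M_3\Lambda=0$.

Whenever the whole circle $\T_c$ is a cell of a pair, so are $e_2,\dots,e_n$. We then write $e_c$ for the element $\T_c-e_2-\dots-e_n$ of $G_1$. With this convention $d(e)=(p_{r(e)}-q_e)|_Y$ holds for $e=e_c$ too, and
\[
G_1(J^\gamma,\fA)=\Z^{F^1},\qquad G_1(0,J)=\Z^{r^{-1}(H)}\oplus\Z^{\cA}.
\]

\begin{lemma}\label{vertex}
Each of the following pairs of maps induces isomorphisms from the kernel and cokernel of the stated matrix to those of $d$.
\begin{enumerate}
\item For $(J^\gamma,\fA)$ and the matrix $M_3$: the maps $\phi_1(\ee_v)=\sum_{e\in F^1,\,s(e)=v}e$ and $\phi_0(\ee_v)=p_v|_Y$.
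\item For $(0,J)$ and the matrix $[\,M_1\ \ N\Lambda\,]$: the map $\psi_1$ which sends $\ee_v$ to $\sum_{s(e)=v}e$ and sends $\ee_a$, for $a\subseteq\T_c$, to $a$ plus the sum of the exits of $c$ with regular source; and the map $\psi_0$ which sends $\ee_v$ to $p_v$ for $v\in H$ and to $p_v^H$ for $v\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d\phi_1=\phi_0M_3$, and both maps are injective. The group $G_0$ is free on the $q_e$ with $e\in F^1$ and the $p_v$ with $v\in F^0\setminus R$. So $\coker\phi_0$ and $\coker\phi_1$ are both $\Z^{F^1}/\phi_1(\Z^R)$, and $d$ induces minus the identity between them. The snake lemma gives the claim.

(2) For $c\in\cC(J)$, the function $g_c$ is the sum of the $p_v^H$ with $v\in c^0\cap S$ and the $q_e$ with $e$ an exit having regular source. This gives $d\psi_1=\psi_0[\,M_1\ \ N\Lambda\,]$. Elements of $G_0(0,J)$ vanish on arcs, so this group is free on the $q_e$ with $r(e)\in H$ and the $\psi_0(\ee_v)$ with $v$ singular. Again both maps are injective, both cokernels are $\Z^{r^{-1}(H)}/\psi_1(\Z^{H\cap\reg})$, and $d$ induces minus the identity.
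\end{proof}

We now construct $K$-theory classes. Fix $J_1\subseteq J_2$ and put $B=J_2/J_1$.

Let $\cD(J_1)$ consist of the functions in $C_0(\Omega\setminus\Omega(J_1))$ which are constant on each circle disjoint from $\Omega(J_1)$. Let $c\in\cC(J_1)$. Modulo $J_1$ we have $q_{e_c}=p_{v_c}$, and $u_c$ is a unitary in the corner of this projection with spectrum $\T\setminus U_c(J_1)$. Therefore the embedding $D/(D\cap J_1)\to\fA/J_1$ extends, by functional calculus in these $u_c$, to an injective $*$-homomorphism
\[
j:\cD(J_1)\to\fA/J_1 .
\]
Passing to a larger ideal corresponds to restricting functions. In particular, $j(f)\in B$ if and only if $f$ vanishes off $Y$. We obtain a homomorphism
\[
\chi_0:G_0(J_1,J_2)\to K_0(B),\qquad \chi_0(1_O)=[j(1_O)]_0\quad(O\subseteq Y\text{ compact open}).
\]

Let $D_B$ be the image of $D\cap J_2$ in $B$, viewed also as a subalgebra of $C_0(Y)$. Call a rectangular matrix $W$ over $B^\sim$ \emph{admissible} if it is a partial isometry and $W^*W$ and $WW^*$ have entries in $D_B^\sim$. Its \emph{defect} is
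\[
\df W=\rank W^*W-\rank WW^*\in G_0(J_1,J_2).
\]
Note that $\chi_0(\df W)=[W^*W]_0-[WW^*]_0=0$. Suppose $\df W=0$. Since $D_B^\sim$ is a commutative AF algebra, there is a matrix $t$ over $D_B^\sim$ with $t^*t=WW^*$ and $tt^*=W^*W$. We put
\[
\langle W\rangle=[Wt+1-WW^*]_1\in K_1(B).
\]
This does not depend on $t$, because $K_1(D_B^\sim)=0$, and it is additive under direct sums.

\begin{lemma}\label{moves}
The class $\langle W\rangle$ is unchanged by the following operations:
\begin{enumerate}
\item replacing $W$ with $b_1Wb_2$, where $b_1,b_2$ are matrices over $D_B^\sim$ with $b_1^*b_1=WW^*$ and $b_2b_2^*=W^*W$;
\item adding a direct summand which is a projection over $D_B^\sim$, or which has the form $V\oplus V^*$ with $V$ admissible;
\item replacing a summand $w$ with $w\omega$, or a summand $w^*$ with $\omega^*w^*$, where $w\in B^\sim$ is an isometry and $\omega\in B^\sim$ is a unitary with $[\omega]_1=0$.
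\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $b_2^*tb_1^*$ in place of $t$. This replaces $Wt$ with $b_1(Wt)b_1^*$, which defines the same class. For (2), a projection contributes the unitary $1$. For $V\oplus V^*$ take $t=\left[\begin{smallmatrix}0&V^*V\\VV^*&0\end{smallmatrix}\right]$, which gives a self-adjoint unitary. In (3) we may keep $t$. The unitary is then multiplied on the left by a diagonal unitary whose only entry different from $1$ is $w\omega w^*+1-ww^*$ or $\omega^*$, and this has class zero.
\end{proof}

For a nonempty connected open set $a\subseteq\T_c$, let $\cW_a$ be the set of elements $w+1-P_c\in\fA^\sim$ such that $w\in\cT_c$ and
\[
w^*w=P_c,\quad ww^*=P_c-g_c,\quad \rho_c(w)=1\text{ off }a,\quad \det\rho_c(w)\text{ has degree }1 .
\]
These are isometries with range projection $1-g_c$. We have $\cW_a\subseteq\cW_{a'}$ when $a\subseteq a'$. If $a\subseteq U_c(J)$, then $\cW_a\subseteq1+J$ by Lemma~\ref{ideals}(1).

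The set $\cW_{\T_c}$ contains $\sigma_c+1-P_c$. For an arc $a$, choose $\varphi:\T\to\T$ of degree one and equal to $1$ off $a$. The unitary $\rho_c(\sigma_c)^*\operatorname{diag}(\varphi,1,\dots,1)$ has determinant of degree zero. It is therefore connected to $1$ and lifts to a unitary $\omega\in\cT_c$. Then $\sigma_c\omega+1-P_c\in\cW_a$, so $\cW_a\neq\emptyset$.

\begin{definition}\label{key}
For a cell $y$ of $(J_1,J_2)$, let $w_y\in B^\sim$ be the image of $s_y$ if $y$ is an edge, and the image of any element of $\cW_y$ otherwise. For $x=\sum x_yy\in G_1(J_1,J_2)$, let $W_x$ be the direct sum of $x_y$ copies of $w_y$ for each $x_y>0$ and $-x_y$ copies of $w_y^*$ for each $x_y<0$. Then $\df W_x=dx$, and for $x\in\ker d$ we put
\[
\chi_1(x)=\langle W_x\rangle .
\]
\end{definition}

\begin{prop}\label{natural}
The maps $\chi_0:\coker d\to K_0(J_2/J_1)$ and $\chi_1:\ker d\to K_1(J_2/J_1)$ are well-defined homomorphisms. They intertwine the induced maps with the maps in $K$-theory given by $J_2/J_1\to J_2'/J_1'$.
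\end{prop}

\begin{proof}
We have $\chi_0(dx)=\chi_0(\df W_x)=0$, and $\chi_0$ is natural because $j$ is.

Let $a\subseteq U_c(J_2)$ be connected and open, and let $w,w'\in\cW_a$. Then $w'=w\omega$, where $\omega=w^*w'$ is a unitary in the unitization of
\[
\{b\in\cT_c:\rho_c(b)=0\text{ off }a\}\subseteq J_2 .
\]
By Lemma~\ref{symbol}, the $K_1$-group of this algebra embeds in $K_1(C_0(a))=\Z$. The image of $[\omega]_1$ is the degree of $\det\rho_c(\omega)$, which is zero. By Lemma~\ref{moves}(3), we may thus change the choice of $w_y$ in any single summand of $W_x$ without affecting $\langle W_x\rangle$. Parts (1) and (2) of that lemma let us reorder summands and cancel $w_y$ against $w_y^*$. So $\chi_1$ is well defined and additive.

Now map $W_x$ to $(J_2'/J_1')^\sim$, and let $y'$ be the cell of $J_2'$ containing $y$. If $y'$ misses $\Omega(J_1')$, then the image of $w_y$ is a permitted choice of $w_{y'}$. If $y'$ is an edge in $\Omega(J_1')$, then the image is $0$. If $y'\subseteq\T_c$ meets $\Omega(J_1')$, choose an arc $a\subseteq y'\cap U_c(J_1')$. By the previous paragraph, applied to $y'$, we may replace the summand by the image of an element of $\cW_a$, which is $1$. Summands $0$ and $1$ can be deleted, and naturality follows.
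\end{proof}

\section{The index and exponential maps}

The main result says that the groups and maps of Section~3 give the whole answer.

\begin{theorem}\label{main}
Let $E$ be a countable graph.
\begin{enumerate}
\item For all ideals $J_1\subseteq J_2$ of $C^*(E)$, the maps
\[
\chi_0:\coker d\to K_0(J_2/J_1),\qquad \chi_1:\ker d\to K_1(J_2/J_1)
\]
are isomorphisms. The positive cone of $K_0(J_2/J_1)$ consists exactly of the elements $\chi_0(f)$ with $f\in G_0(J_1,J_2)$ and $f\ge0$.
\item For all ideals $J_1\subseteq J_2\subseteq J_3$ of $C^*(E)$, these maps form an isomorphism from \eqref{algsix} onto \eqref{six}. In particular, the index map is $\Delta$ and the exponential map is the jump map \eqref{jump}.
\end{enumerate}
\end{theorem}

The proof occupies Section~5. We first draw some consequences, beginning with the matrix form for a single ideal $J$. Define $\widetilde I:\Z^{H\cup S}\to\Z^{E^0}$ by $\widetilde I\ee_v=\ee_v$ for $v\in H$ and $\widetilde I\ee_v=\ee_v-\sum_{s(e)=v,\,r(e)\notin H}\ee_{r(e)}$ for $v\in S$. Let $P$ denote deletion of the coordinates in $H$.

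\begin{corollary}\label{matrix}
For every ideal $J$ of $C^*(E)$, the six-term exact sequence of $0\to J\to C^*(E)\to C^*(E)/J\to0$ is isomorphic to
\[
\xymatrix@C+6mm{
\coker[\,M_1\ \ N\Lambda\,]\ar[r]^-{\widetilde I}&\coker M_2\ar[r]^-{(P,0)}&\coker M_3\oplus\ker\Lambda\ar[d]^-{(y,k)\mapsto(0,k)}\\
\ker M_3/\im\Lambda\ar[u]^-{N}&\ker M_2\ar[l]^-{P}&\ker[\,M_1\ \ N\Lambda\,].\ar[l]^-{[\,I\ \ \Lambda\,]}}
\]
\end{corollary}

\begin{proof}
Lemma~\ref{vertex} identifies the groups of $J$, and also those of $\fA$ (apply part (1) to the zero ideal). For the triple $J^\gamma\subseteq J\subseteq\fA$, the sequence \eqref{Gseq} reads
\[
0\to G_0(J^\gamma,\fA)\to G_0(J,\fA)\xrightarrow{\ \delta\ }\Z^{\cA}\xrightarrow{\phi_1\Lambda}G_1(J^\gamma,\fA)\to G_1(J,\fA)\to0 .
\]
As $\ker\Lambda$ is free, $G_0(J,\fA)\cong G_0(J^\gamma,\fA)\oplus\ker\Lambda$, with $\delta$ as the second projection and with the image of $d$ inside the first summand. This gives the groups of $\fA/J$ and the two maps involving $P$. It also gives the exponential map, since $\psi_1(0,k)=k$ for $k\in\ker\Lambda$.

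The map $\widetilde I$ arises because $q_e\equiv p_{r(e)}$ modulo the image of $d$. If $M_1x+N\Lambda k=0$, then $\Lambda k$ vanishes on $S$, since the rows of $M_1$ indexed by $S$ are zero. So the coefficients of $k$ add up to zero on each cycle containing a singular vertex, and $\psi_1(x,k)$ is sent to $\phi_1(x+\Lambda k)\in G_1(0,\fA)$.

Finally, the class of $x\in\ker M_3$ lifts to $\hat x=\sum_{v\in R}x_v\sum_{e\in F^1,\,s(e)=v}e\in G_1(0,\fA)$. Using $M_3x=0$, we get
\[
d\hat x=\sum_{v\in R}x_v\Bigl(p_v-\sum_{e\in F^1,\ s(e)=v}q_e\Bigr).
\]
Modulo $d(G_1(0,J))$ this is $\psi_0(Nx)$.
\end{proof}

\begin{remark}
The ideal $J$ is gauge invariant exactly when $\cA=\emptyset$, and then Corollary~\ref{matrix} is the sequence of \cite[Theorem~4.1]{CET}. In general the splitting of $K_0(\fA/J)$ in the corollary involves a choice, whereas the isomorphisms of Theorem~\ref{main} are canonical.
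\end{remark}

\begin{corollary}\label{vanish}
Every subquotient of a graph algebra has free $K_1$-group. The map $\partial_0$ in \eqref{six} is zero if and only if each cell of $J_3$ contains at most one cell of $(J_1,J_2)$, and contains none when it meets $\Omega(J_1)$.

For a single ideal $J$, the image of $\partial_0:K_0(\fA/J)\to K_1(J)$ is free of rank $\sum_{c\in\cC(J)}(k_c-1)$, where $k_c$ is the number of components of $U_c(J)$. In particular, $\partial_0=0$ for every ideal of $C^*(E)$ if and only if $E$ satisfies Condition~(K).
\end{corollary}

\begin{proof}
The group $\ker d$ is a subgroup of a free abelian group. By \eqref{Gseq}, the image of $\partial_0$ is the kernel of $G_1^{12}\to G_1^{13}$. This map sends each cell to a cell or to zero, which gives both the criterion and the rank. For the last assertion, if $c\in\cC$ and $U\subseteq\T$ is open and disconnected, then the ideal $J$ generated by $\rho_c^{-1}(M_n(C_0(U)))$ has $U_c(J)=U$.
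\end{proof}

\begin{corollary}\label{range}
An exact sequence of countable abelian groups
\[
\xymatrix{A_1\ar[r]&A_2\ar[r]&A_3\ar[d]^-{\varepsilon}\\ L_3\ar[u]&L_2\ar[l]&L_1\ar[l]}
\]
is isomorphic to the six-term sequence of an ideal in a graph algebra, with the $L_i$ as $K_1$-groups, if and only if $L_1$, $L_2$ and $L_3$ are free.
\end{corollary}

\begin{proof}
Necessity is part of Corollary~\ref{vanish}. Conversely, $L=\im\varepsilon\subseteq L_1$ and $L_1/L\subseteq L_2$ are free, so $A_3\cong\ker\varepsilon\oplus L$ and $L_1\cong L\oplus L_1/L$. The sequence is therefore the direct sum of two sequences. The first has free $K_1$-terms and zero exponential map, and every such sequence is realized by an ideal in a graph algebra \cite[\S6]{EKTW}. The only nonzero part of the second is $\varepsilon=\mathrm{id}_L$. Disjoint unions of graphs give direct sums, so it remains to realize the second sequence.

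Take vertices $v_0,v_1,v_2,\dots$, where $v_0$ is a sink and each $v_i$ with $i\ge1$ emits one loop and one edge to $v_{i-1}$. Then $M_2\ee_{v_i}=\ee_{v_{i-1}}$, so $K_*(\fA)=0$. Let $J$ have $H=\{v_0\}$, with $1+\rank L$ arcs on the circle of the loop at $v_1$ and no other arcs. Then $M_1$ is empty and $N\Lambda:\Z^{\cA}\to\Z$ adds the coordinates. Thus $K_0(J)=0$ and $K_1(J)\cong L$. By exactness, $K_1(\fA/J)=0$ and $\partial_0$ is an isomorphism.
\end{proof}

\begin{examp}
Let $E$ have vertices $v_1,v_2,v_3$ and adjacency matrix
\[
\begin{bmatrix}0&0&0\\2&1&0\\1&0&1\end{bmatrix}.
\]
Let $C\subsetneq\T$ be closed and nonempty. Let $J$ have $H=\{v_1\}$, with the open set $\T\setminus C$ at the loop on $v_2$ and the empty set at the loop on $v_3$. The six-term sequence is
\[
\xymatrix{
\Z/2\ar[r]^-{0}&\Z\oplus\Z\ar[r]&C(C,\Z)\oplus\Z\ar[d]\\
\Z\ar[u]&\Z\ar[l]^-{2}&C(C,\Z)/\Z1.\ar[l]^-{0}}
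\]
Both vertical maps are onto, and $K_0(\fA/J)$ carries the pointwise order. If $C$ is disconnected, then both connecting maps are nonzero. If $C$ is a Cantor set, then $K_1(J)$ has infinite rank.
\end{examp}

\begin{examp}
Let $E$ have adjacency matrix $\left[\begin{smallmatrix}0&0\\ \infty&1\end{smallmatrix}\right]$, so that the solitary loop is based at a breaking vertex for $H=\{v_1\}$. Let $J$ have $S=\{v_2\}$ and $k$ arcs, where $1\le k<\infty$. Then $N\Lambda$ sends every arc to $\ee_{v_2}$, so the class of $p_{v_2}^H$, which has infinite order in $K_0(J^\gamma)$, vanishes in $K_0(J)$. The groups $K_1(\fA)$ and $K_1(\fA/J)$ are zero, and the remaining terms form the sequence
\[
0\longrightarrow\Z\longrightarrow\Z^2\longrightarrow\Z^k\xrightarrow{\ \partial_0\ }\Z^{k-1}\longrightarrow0 .
\]
\end{examp}

\section{Proof of main result}

By Proposition~\ref{natural}, the maps $\chi_*$ commute with the four horizontal arrows of \eqref{algsix} and \eqref{six}. Claims~\ref{index} and~\ref{exp} deal with the vertical arrows, Claims~\ref{gi}--\ref{all} with bijectivity, and Claim~\ref{order} with the positive cone. We write $D_{ij}$ for $D_{J_j/J_i}=(D\cap J_j)/(D\cap J_i)$.

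\begin{claim}\label{index}
$\partial_1\circ\chi_1=\chi_0\circ\Delta$.
\end{claim}

\begin{proof}
Let $x\in\ker d^{23}$, and let $\hat x\in G_1^{13}$ be the same combination of cells. Then $W=W_{\hat x}$ is a matrix over $(J_3/J_1)^\sim$ which lifts $W_x$. Let $\zeta\in D_{13}$ be the characteristic function of the set where $\df W=d^{13}\hat x$ is nonzero. Since $d^{23}x=0$, we have $\zeta\in D_{12}$. Choose $t$ over $D_{13}^\sim$ with
\[
t^*t=(1-\zeta)WW^*,\qquad tt^*=(1-\zeta)W^*W .
\]
Then $\widehat U=Wt+1-WW^*$ is a partial isometry, and it lifts a unitary representing $\chi_1(x)$. We have
\[
1-\widehat U^*\widehat U=\zeta WW^*,\qquad 1-\widehat U\widehat U^*=W(\zeta W^*W)W^* .
\]
The last projection is equivalent over $J_2/J_1$ to $\zeta W^*W$. Hence
\[
\partial_1\chi_1(x)=[\zeta W^*W]_0-[\zeta WW^*]_0=\chi_0(d^{13}\hat x).\qedhere
\]
\end{proof}

\begin{claim}\label{exp}
$\partial_0\circ\chi_0=\chi_1\circ\delta$.
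\end{claim}

\begin{proof}
Both $\partial_0$ and $\delta$ factor through the corresponding maps for the triple $0\subseteq J_2\subseteq J_3$. By Proposition~\ref{natural} we may therefore assume $J_1=0$.

The group $G_0^{23}$ is generated by the restrictions of projections in $D\cap J_3$, together with the functions $1_O$ where $c\in\cC(J_2)$ and $O$ is compact and open in $U_c(J_3)\setminus U_c(J_2)$. Generators of the first kind lift, so both sides vanish on them.

Consider $1_O$, and put $x=\delta(1_O)$. Choose $\theta\in C(\T,\mathbb R)$ equal to $1_O$ off $U_c(J_2)$, and choose a self-adjoint $h\in\cT_c$ with $\rho_c(h)=\theta\EE_{1,1}$. By Lemma~\ref{ideals}(1), $h$ lies in $J_3$ and lifts $j(1_O)$. So $\partial_0\chi_0(1_O)$ is represented by $\exp(2\pi ih)\in(\cT_c\cap J_2)^\sim$. By Lemma~\ref{symbol}, the map
\begin{equation}\label{wind}
K_1(\cT_c\cap J_2)\longrightarrow K_1\bigl(M_n(C_0(U_c(J_2)))\bigr)=\bigoplus_a\Z,
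\end{equation}
which records winding numbers along the components $a$ of $U_c(J_2)$, is injective. It sends $[\exp(2\pi ih)]_1$ to $x$.

Since $\exp(2\pi i\theta)$ has degree zero on $\T$, we have $\sum_ax_a=0$. Thus $W_x^*W_x$ and $W_xW_x^*$ are diagonal, with the same number of entries $1-g_c$ and with all other entries $1$. So we may take $t=\Pi W_xW_x^*$ for a permutation matrix $\Pi$. The unitary $W_xt+1-W_xW_x^*$ then has entries in $(\cT_c\cap J_2)^\sim$, and modulo $N_c$ it equals $W_x\Pi$. Hence \eqref{wind} sends its class to $x$ as well. The two classes agree in $K_1(\cT_c\cap J_2)$, and so they agree in $K_1(J_2)$.
\end{proof}

Call a pair of ideals \emph{good} if both of its maps $\chi_0$ and $\chi_1$ are isomorphisms.

\begin{claim}\label{gi}
The pair $(J^\gamma,\fA)$ is good for every ideal $J$.
\end{claim}

\begin{proof}
We have $\fA/J^\gamma=C^*(F,R)$. By Lemma~\ref{vertex}(1), it suffices to show that $\chi_0\phi_0$ and $\chi_1\phi_1$ are the isomorphisms of Fact~\ref{cet}. This is clear for $\chi_0\phi_0$.

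For a circle $\T_c$ which is a cell, choose $w_{\T_c}=\sigma_c+1-P_c$. Then
\[
w_{\T_c}=b_1\bigl(s_{e_1}\oplus\dots\oplus s_{e_n}\oplus(1-P_c)\bigr)b_2,
\]
where $b_1$ is the row $(q_{e_1},\dots,q_{e_n},1-P_c)$ and $b_2$ is the column with entries $p_{r(e_1)},\dots,p_{r(e_n)},1-P_c$. Let $x\in\ker M_3$. By Lemma~\ref{moves}(1) and~(2), $\chi_1\phi_1(x)=\langle W\rangle$, where $W$ is the diagonal matrix with one entry for each $(e,i)$ such that $e\in F^1$, $s(e)\in R$ and $1\le i\le|x_{s(e)}|$. That entry is $s_e$ if $x_{s(e)}>0$ and $s_e^*$ if $x_{s(e)}<0$.

Write $\sum^+$ and $\sum^-$ for sums over the indices $(e,i)$ of these two kinds, and put
\begin{align*}
b_1'&=\textstyle\sum^+q_e\EE_{[s(e),i],(e,i)}+\sum^-p_{r(e)}\EE_{[e,i],(e,i)},\\
b_2'&=\textstyle\sum^+p_{r(e)}\EE_{(e,i),\langle e,i\rangle}+\sum^-q_e\EE_{(e,i),\langle s(e),i\rangle}.
\end{align*}
Since the $q_e$ are mutually orthogonal, $b_1'^*b_1'=WW^*$ and $b_2'b_2'^*=W^*W$. Moreover $b_1'Wb_2'=V_x$. Hence $\langle W\rangle=\langle V_x\rangle=[V_x+1-V_xV_x^*]_1$.
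\end{proof}

\begin{claim}\label{top}
The pair $(J^\gamma,J)$ is good for every ideal $J$.
\end{claim}

\begin{proof}
Here $Y$ is the union of the arcs in $\cA$, so $G_0=0$ and $G_1=\Z^{\cA}$. The inclusion of a full hereditary subalgebra in a separable $C^*$-algebra induces an isomorphism in $K$-theory \cite{Bro}. By Lemma~\ref{ideals}(2), $K_0(J/J^\gamma)=0$, and winding numbers identify $K_1(J/J^\gamma)$ with $\Z^{\cA}$. Modulo $J^\gamma$, the element $w_a$ is a unitary which has winding number one along $a$ and equals $1$ elsewhere. So $\chi_1$ takes a basis to a basis.
\end{proof}

\begin{claim}\label{all}
Every pair $J_1\subseteq J_2$ is good.
\end{claim}

\begin{proof}
For any triple of ideals, the maps $\chi_*$ form a morphism from the exact sequence \eqref{algsix} to \eqref{six}. By the five lemma, if two of the three pairs in a triple are good, then so is the third. The triple $J^\gamma\subseteq J\subseteq\fA$ and Claims~\ref{gi} and~\ref{top} show that $(J,\fA)$ is good for every $J$. Now use the triple $J_1\subseteq J_2\subseteq\fA$.
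\end{proof}

\begin{claim}\label{order}
Every projection in a matrix algebra over $J_2/J_1$ is equivalent to a direct sum of projections $j(1_O)$ with $O\subseteq Y$ compact and open.
\end{claim}

\begin{proof}
It is enough to treat $J_2=\fA$. Indeed, if a projection over $J_2/J_1$ is equivalent over $\fA/J_1$ to $\bigoplus_ij(1_{O_i})$, then the summands and the implementing partial isometry lie over $J_2/J_1$, and so $O_i\subseteq Y$. Write $J=J_1$, and let $c$ range over $\cC(J)$. Recall that $c^0\subseteq R$ and that $c$ has no exit in $F$. Thus in $C^*(F,R)$ the element $u_c$ is a unitary in the corner of $p_{v_c}$, and
\begin{equation}\label{recover}
s_{e_c}=u_c(s_{e_2}\cdots s_{e_n})^*,
\end{equation}
where the empty product is $p_{v_c}$.

For a family $C=(C_c)$ of nonempty closed subsets of $\T$, let $Q(C)$ be the quotient of $C^*(F,R)$ obtained by requiring the spectrum of $u_c$ in its corner to lie in $C_c$. By Lemma~\ref{ideals}(2), $\fA/J=Q(C)$ for $C_c=\T\setminus U_c(J)$. A family of continuous maps $\varphi_c:C_c'\to C_c''$ gives a $*$-homomorphism $\varphi^*:Q(C'')\to Q(C')$, which sends $s_{e_c}$ to $\varphi_c(u_c)u_c^*s_{e_c}$ and fixes the other generators. It sends $u_c$ to $\varphi_c(u_c)$, so by \eqref{recover} the construction is functorial. Homotopic families give homotopic $*$-homomorphisms, since continuity can be checked on each generator.

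Write $\T\setminus U_c(J)$ as the decreasing intersection of sets $C_c^m\ne\T$, each a finite disjoint union of closed arcs. Then $\fA/J=\varinjlim Q(C^m)$, so a given projection over $\fA/J$ is equivalent to the image of a projection over some $Q(C^m)$. Let $\Xi_c\subseteq C_c^m$ contain one point from each component. The retraction $C_c^m\to\Xi_c$, followed by the inclusion, is homotopic to the identity. So the identity of $Q(C^m)$ is homotopic to a map which factors through $Q(\Xi)$. The given projection is therefore equivalent to the image of a projection over $Q(\Xi)$ under
\begin{equation}\label{comp}
Q(\Xi)\to Q(C^m)\to\fA/J .
\end{equation}

Now $Q(\Xi)$ is a relative graph algebra. To see this, form $F'$ from $F$ as follows. Delete the edges $e_c$, and replace each $v_c$ by sinks $(c,\lambda)$ for $\lambda\in\Xi_c$. Replace each remaining edge $e$ with $r(e)=v_c$ by edges $(e,\lambda)$ from $s(e)$ to $(c,\lambda)$. Let $R'$ be $R$ with the $v_c$ removed. The formulas
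\[
p_{(c,\lambda)}=1_{\{\lambda\}}(u_c),\qquad s_{(e,\lambda)}=s_ep_{(c,\lambda)},
\]
with the other generators unchanged, define a $*$-homomorphism $C^*(F',R')\to Q(\Xi)$. Its inverse is defined by $p_{v_c}=\sum_\lambda p_{(c,\lambda)}$, by $s_e=\sum_\lambda s_{(e,\lambda)}$, and by \eqref{recover} with $u_c=\sum_\lambda\lambda p_{(c,\lambda)}$.

By Fact~\ref{amp}, every projection over $Q(\Xi)$ is equivalent to a direct sum of projections $p_v-\sum_{f\in X}q_f$, with $X$ a finite set of edges of $F'$. Adding an edge $f$ to $X$ splits off a summand equivalent to $p_{r(f)}$. So we may assume that whenever $X$ contains some $(e,\lambda)$, it contains all $(e,\lambda')$. Under \eqref{comp}, each summand is then sent either to the image of a projection in $D$, or to a projection which is a continuous function of some $u_c$. All of these lie in $j(\cD(J))$, as required.
\end{proof}

A nonnegative element of $G_0(J_1,J_2)$ is a finite sum of characteristic functions, so its image under $\chi_0$ is positive. Claim~\ref{order} gives the converse. This finishes the proof of Theorem~\ref{main}.

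\end{document}
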